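\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\inp}[1]{\mathsf{in}(#1)}
\newcommand{\out}[1]{\mathsf{out}(#1)}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\To}{\Rightarrow}
\newcommand{\tr}[1]{\;[#1\rangle\;}
\newcommand{\Rel}{\mathrel{\mathcal R}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sSP}{\mathsf{SP}}
\newcommand{\sST}{\mathsf{ST}}
\newcommand{\sWH}{\mathsf{WH}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sHH}{\mathsf{HH}}
\newcommand{\mw}{\mathsf w}
\newcommand{\md}{\mathsf d}
\newcommand{\me}{\mathsf e}
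\newcommand{\mb}{\mathsf b}
\newcommand{\spl}{\mathrm{sp}}

\begin{document}

\title[Bisimulation Congruences for Open Petri Nets]{Bisimulation Congruences for Open Petri Nets: from Firings to Hereditary Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Open nets are Petri nets which exchange tokens with their environment through distinguished places and are composed by pushouts. Baldan, Corradini, Ehrig, Heckel and K\"onig proved that strong and weak bisimilarity, based on firings or on steps, are congruences for this composition. We settle the congruence question for eight standard kinds of observation, each in the strong, weak, delay, $\eta$ and branching mode, with or without preservation of divergence. Step, pomset and hereditary history-preserving bisimilarity are congruences in every mode. Firing, split, ST and history-preserving bisimilarity are congruences in the strong, weak and delay modes, but not in the $\eta$ and branching modes. There the coarsest congruence is obtained by letting the observer remove any number of tokens at once, and no bound on this number suffices. Weak history-preserving bisimilarity is a congruence in no mode. The results yield a necessary and sufficient condition for a reconfiguration rule to preserve behaviour.
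\end{abstract}

\maketitle

\section*{Introduction}

A Petri net which models a component, rather than a whole system, has to say how the component can be affected from outside. In the \emph{open nets} of \cite{BCEH05} some places are declared open, and the environment may add tokens to them or take tokens from them. Open nets are assembled by gluing them along a common subnet. To reason about an assembly piece by piece one needs a behavioural equivalence which is a \emph{congruence}, so that a component can be exchanged for an equivalent one.

Baldan, Corradini, Ehrig, Heckel and K\"onig \cite[Theorem~4.5]{BCEHK} proved that strong and weak bisimilarity are congruences when the observer sees single firings or parallel steps. These equivalences ignore two aspects of behaviour. Firstly, steps record that events can occur together, but not how they overlap in time or which of them causes which. This is the purpose of the split, ST, pomset and history-preserving equivalences \cite{GV87,BDKP,Bed91,GG01}. Secondly, weak bisimilarity disregards the intermediate states of a silent computation, as well as its possible divergence. This is the purpose of the delay, $\eta$ and branching modes of abstraction and of their divergence-preserving variants \cite{GW96,GLT09}.

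In this paper we decide, for each combination of an observation and a mode, whether the resulting bisimilarity of open nets is a congruence. The answer is the following table, which is valid both with and without preservation of divergence.

\begin{center}
\begin{tabular}{l|ccccc}
observation & strong & weak & delay & $\eta$ & branching\\ \hline
firing & yes$^*$ & yes$^*$ & yes & no & no\\
step & yes$^*$ & yes$^*$ & yes & yes & yes\\
split & yes & yes & yes & no & no\\
ST & yes & yes & yes & no & no\\
pomset & yes & yes & yes & yes & yes\\
weak history-preserving & no & no & no & no & no\\
history-preserving & yes & yes & yes & no & no\\
hereditary history-preserving & yes & yes & yes & yes & yes
\end{tabular}
\end{center}

\noindent
The starred entries, without divergence, are the theorem of \cite{BCEHK}.

The failures in the last two columns have a single cause. A transition of the environment may take several tokens at once, whereas the observer of \cite{BCEHK} takes them one by one, and a silent move may be harmless after the first token has gone although it was not harmless before. Steps and pomsets see the simultaneous removal directly. Hereditary history-preserving bisimilarity can undo the first removal and compare the resulting states. For the other four observations we show that the coarsest congruence is obtained by allowing the observer to remove an arbitrary multiset of tokens in one move. Bounding the size of this multiset gives a strictly decreasing chain of equivalences, so no finite environment is a complete test.

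The positive results rest on one construction, which cuts a causal history of a composed net along the interface, and on commutation properties of the events created by the cut. In the last part of the paper we apply them to double-pushout reconfigurations, where the sufficient condition of \cite{BCEHK} for preserving behaviour is replaced by an exact one. Earlier work is discussed in Section~\ref{se:conclusion}.

\section{Open Nets and Contexts}
\label{se:nets}

We first recall open nets and their composition from \cite{BCEHK}. We then describe composition as the insertion of a net into a context.

We write $X^\oplus$ for the set of finite multisets over $X$, with sum $\oplus$, difference $\ominus$, empty multiset $0$ and size $|\cdot|$. A set $\Lambda$ of labels and a subset $\Lambda_\tau$ of \emph{silent} labels are fixed. Every other label, including the auxiliary labels outside $\Lambda$ used below, is \emph{visible}.

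\begin{defi}[open net]
A \emph{net} has a set $S$ of places, an initial marking $\hat u\in S^\oplus$, and a set of transitions $t$, each with a pre-set $\pre t\in S^\oplus$, a post-set $\post t\in S^\oplus$ and a label $\lambda(t)$. An \emph{open net} $Z$ is a net labelled in $\Lambda$, with sets $O_Z^+$ and $O_Z^-$ of \emph{input open} and \emph{output open} places.
\end{defi}

Nets may be infinite. Let $f:Z\to Z'$ map places and transitions injectively, preserving pre-sets, post-sets, labels and the initial number of tokens on each place. Let $\inp f$ and $\out f$ be the sets of places of $Z$ whose image is in the post-set, respectively the pre-set, of a transition outside the image of $f$. Then $f$ is an \emph{embedding} if
\[
f^{-1}(O^+_{Z'})\cup\inp f\subseteq O_Z^+
\qquad\text{and}\qquad
f^{-1}(O^-_{Z'})\cup\out f\subseteq O_Z^- .
\]
Embeddings $f_1:Z_0\to Z_1$ and $f_2:Z_0\to Z_2$ are \emph{composable} if $f_j(\inp{f_i})\subseteq O^+_{Z_j}$ and $f_j(\out{f_i})\subseteq O^-_{Z_j}$ for $\{i,j\}=\{1,2\}$. Their pushout $Z_1+_{f_1,f_2}Z_2$ is then the union of $Z_1$ and $Z_2$ with the two copies of $Z_0$ identified. Each place keeps its initial tokens, and it is input (output) open exactly when all its preimages in $Z_1$ and $Z_2$ are \cite[Section~2]{BCEHK}.

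Two open nets $Z,W$ are always compared through a \emph{correspondence} $\eta$, that is, a pair of bijections $\eta^*:O_Z^*\to O_W^*$ for $*\in\{+,-\}$. We use it to identify $O_Z^*$ and $O_W^*$ with a single set $I^*$ of \emph{ports}. The sets $I^+$ and $I^-$ are taken to be disjoint, so a place which is open in both directions gives two ports. Embeddings $f:Z_0\to Z$ and $g:Z_0\to W$ are \emph{consistent} with $\eta$ if, for every place $s$ and polarity $*$, we have $f(s)\in O_Z^*$ iff $g(s)\in O_W^*$, and in that case $g(s)=\eta^*(f(s))$. This is the hypothesis of \cite[Theorem~4.5]{BCEHK}, stated for each polarity.

\begin{defi}[context]
A \emph{context} $C$ has a set $P$ of places, an initial marking in $P^\oplus$, and labelled transitions $c$ with $\pre c\in(P\uplus I^-)^\oplus$ and $\post c\in(P\uplus I^+)^\oplus$. The net $C[Z]$ is the disjoint union of $C$ and $Z$, where each port is read as the place of $Z$ which it denotes. The \emph{degree} of $C$ is the supremum, over its transitions $c$, of the size of the $I^-$-part of $\pre c$.

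For $1\le k\le\omega$, the context $U_k$ has no places. It has a transition $+_s$ producing one token on $s$ for each $s\in I^+$, and a transition $-_w$ consuming $w$ for each $w\in(I^-)^\oplus$ with $1\le|w|\le k$. Each of these transitions is its own label, and these labels are not in $\Lambda$.
\end{defi}

The transitions of $U_1[Z]$ are the extended events of \cite{BCEHK}. The next lemma shows that observing a composed net amounts to placing the component in a context.

\begin{lem}[composition as a context]
\label{le:context}
Let $f_2:Z_0\to Z_2$ and $g_2:Z_0\to W_2$ be consistent with $\eta$, and let $f_1:Z_0\to Z_1$ be composable with both. Put $Z_3=Z_1+_{f_1,f_2}Z_2$ and $W_3=Z_1+_{f_1,g_2}W_2$. Then $\eta$ and the identity of $Z_1$ induce a correspondence between $Z_3$ and $W_3$, and for every $k$ there is a context $C$ such that
\[
U_k[Z_3]=C[Z_2]\qquad\text{and}\qquad U_k[W_3]=C[W_2].
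\]
If $Z_1$ and $k$ are finite, then $C$ has finite degree.
\end{lem}

\begin{proof}
Both pushouts add to the second component the places and transitions of $Z_1$ outside $f_1(Z_0)$. If an added transition consumes from $f_1(s)$, then $s\in\out{f_1}$. By composability $f_2(s)$ and $g_2(s)$ are output open, and by consistency they are the same port. Post-sets are treated dually. Hence the added items form one context $C_0$ for both nets.

An added place is open in $Z_3$ and in $W_3$ just as it is in $Z_1$. A port in $I^*$ ceases to be open precisely when it is $f_2(s)$, or equivalently $g_2(s)$, for some $s$ with $f_1(s)\notin O^*_{Z_1}$. So $Z_3$ and $W_3$ have the same ports. We obtain $C$ by adding to $C_0$ the transitions of $U_k$ for these ports. Its degree is at most the maximum of $k$ and the degree of $C_0$.
\end{proof}

\section{Composing Histories}
\label{se:histories}

To treat all observations together we use as states the finite processes of a net \cite{GR83}, with named events. In this section we cut a process of $C[Z]$ into a process of $U_k[Z]$ and a remainder which does not depend on $Z$.

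Occurrences of visible transitions take their names from a fixed infinite set. Occurrences of a silent transition $t$ are named $(t,n)$ with $n\in\mathbb N$.

\begin{defi}[history]
A \emph{history} $\pi$ of a net consists of a finite set of named \emph{events}, each event $e$ being an occurrence of a transition $t_e$, together with the set of tokens consumed by each event. A \emph{token} is a triple $(d,s,i)$, where either $d$ is an event and $1\le i\le\post{t_d}(s)$, or $d=\bot$ and $1\le i\le\hat u(s)$. It lies on $s$ and is \emph{produced} by $d$. We require that
\begin{enumerate}[(1)]
\item each event $e$ consumes exactly $\pre{t_e}(s)$ tokens on each place $s$;
\item no token is consumed twice;
\item the graph with an arc $d\to e$ whenever $e$ consumes a token produced by $d$ is acyclic.
\end{enumerate}
\end{defi}

The paths of this graph define the causal order $<$. We write $\pi\sqsubseteq\pi'$ if $\pi$ is the restriction of $\pi'$ to a downward closed set of events. For a set $D$ of events, $\vis(D)$ is the labelled poset of the visible events of $D$, names included. The \emph{marking} of a history counts its unconsumed tokens.

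Now fix $C$ and $k$. For each transition $c$ of $C$, write the $I^-$-part of $\pre c$ as $w_1\oplus\dots\oplus w_m$ with $1\le|w_j|\le k$, taking $m\le1$ whenever this is possible. With an occurrence $e$ of $c$ we associate the following events of $U_k[Z]$:
\begin{enumerate}[$\bullet$]
\item its \emph{exits} $e^-_1,\dots,e^-_m$, which are occurrences of $-_{w_1},\dots,-_{w_m}$;
\item its \emph{entries} $e^+_{s,i}$, which are occurrences of $+_s$, for $s\in I^+$ and $1\le i\le\post c(s)$.
\end{enumerate}
These symbols are added, as new names, to the names for visible events of $U_k[Z]$. Occurrences of transitions of $U_k$, of $C$ and of $Z$ are called \emph{boundary}, \emph{context} and \emph{inner} events, respectively.

\begin{defi}[frames and gluing]
A \emph{frame} $\gamma$ is a finite set of context events, together with the tokens which each of them consumes on the places of $C$, subject to (1) and (2) for these places. It \emph{fits} a history $\pi$ of $U_k[Z]$ if the boundary events of $\pi$ are exactly the exits and entries of the events of $\gamma$, and the inner events of $\pi$ have names which are allowed in $C[Z]$ and not used in $\gamma$.

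In this case $\pi\cdot\gamma$ has as events the inner events of $\pi$ and the events of $\gamma$. The token produced by $e^+_{s,i}$ is renamed $(e,s,i)$. A context event consumes the tokens specified by $\gamma$ and all tokens consumed by its exits.
\end{defi}

The structure $\pi\cdot\gamma$ satisfies (1) and (2). Its graph is obtained from that of $\pi$ by merging the exits and entries of each context event $e$ into the vertex $e$, and adding the arcs of $\gamma$. So it is a history of $C[Z]$ when this graph is acyclic.

Write $\gamma\sqsubseteq\gamma'$ if $\gamma'$ arises from $\gamma$ by adding events. Every history extending $\pi\cdot\gamma$ has the form $\pi'\cdot\gamma'$ with $\pi\sqsubseteq\pi'$ and $\gamma\sqsubseteq\gamma'$. Indeed, it suffices to replace each new context event by its exits and entries, and to share out among its exits the tokens which it consumes in $Z$. This creates no cycle, since merging would preserve it.

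Call an event of $\pi\cdot\gamma$ a \emph{node} if it is a context event or a visible inner event. The following lemma says that the order on nodes depends only on the frame and on the visible part of the component.

\begin{lem}[gluing histories]
\label{le:glue}
Let $\pi\sqsubseteq\pi'$ and $\rho\sqsubseteq\rho'$ be histories of $U_k[Z]$ and $U_k[W]$, respectively. Let $\gamma\sqsubseteq\gamma'$ be frames such that $\gamma$ fits $\pi,\rho$ and $\gamma'$ fits $\pi',\rho'$. Assume that $\pi\cdot\gamma$, $\rho\cdot\gamma$ and $\pi'\cdot\gamma'$ are histories, and that
\[
\vis(\pi'\setminus\pi)=\vis(\rho'\setminus\rho).
\]
Then $\rho'\cdot\gamma'$ is a history extending $\rho\cdot\gamma$. The two extensions add the same nodes and order them in the same way.
\end{lem}

\begin{proof}
Call an event new if it is added by the extension. The new nodes are the same by hypothesis. No arc leads from a new event to an old one, so a path starting at a new event contains only new events.

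The \emph{representatives} of a context event are its exits and entries, and a visible inner event represents itself. For new nodes $d,e$, put $d\lhd e$ if $\gamma'$ has an arc from $d$ to $e$, or a representative of $d$ is below a representative of $e$ in $\rho'$. Each instance of $\lhd$ gives a path in $\rho'\cdot\gamma'$. Conversely, cut a path between new nodes at all the nodes on it. Each piece is an arc of $\gamma'$ or comes from a path of $\rho'$, because silent inner events are not merged with anything. Thus the transitive closure of $\lhd$ is the path relation on new nodes.

Representatives are visible, so we get the same relation $\lhd$ from $\pi'$. Hence $\rho'\cdot\gamma'$ and $\pi'\cdot\gamma'$ have the same path relation on new nodes. A cycle in $\rho'\cdot\gamma'$ would consist of new events, since $\rho\cdot\gamma$ is acyclic, and would contain a context event, since $\rho'$ is acyclic. It would therefore give a cycle in $\pi'\cdot\gamma'$.
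\end{proof}

In particular, taking $\pi,\rho,\gamma$ empty, $\vis(\pi')=\vis(\rho')$ implies $\vis(\pi'\cdot\gamma')=\vis(\rho'\cdot\gamma')$.

\section{Bisimilarities of Open Nets}
\label{se:bisim}

\subsection{An Overview of the Congruence Results}

Each kind of observation is described by a labelled transition system. Matched events carry the same name in the two nets, which replaces the bijections between events in the usual definitions.

\begin{defi}[observations]
\label{de:lts}
Unless stated otherwise, the states of a net are its histories, the initial state is the empty history, and a \emph{silent move}, labelled $\tau$, adds one silent event. The visible moves depend on the observation $x$.
\begin{enumerate}[$\bullet$]
\item \emph{Firing} ($\sF$). A move adds one visible event $e$ and is labelled $(e,\lambda(t_e))$.
\item \emph{History-preserving} ($\sH$). As for $\sF$, but the label also lists the visible events below $e$.
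\item \emph{Hereditary history-preserving} ($\sHH$). The moves of $\sH$, silent or visible, are the \emph{forward} moves. Their converses, with the same labels, are the \emph{backward} moves.
\item \emph{Weak history-preserving} ($\sWH$). As for $\sF$, but the label also gives the isomorphism class of $\vis(\pi')$, where $\pi'$ is the target of the move.
\item \emph{Pomset} ($\sP$). A move adds a non-empty set $D$ of events in which each silent event lies between two visible events of $D$. It is labelled $\vis(D)$.
\item \emph{Step} ($\sS$). The moves are the pomset moves whose label is an antichain. They contain no silent event.
\item \emph{ST} ($\sST$). A state is a history with a set of maximal visible events, called \emph{active}. No move may consume a token produced by an active event. A visible move either \emph{starts} an event $e$, adding it as an active event, with label $(e,\lambda(t_e))$, or \emph{finishes} an active event $e$, making it inactive, with label $e$.
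\item \emph{Split} ($\sSP$). The system of a net $N$ is the firing system of the net $N^\spl$, in which each visible transition $t$ is replaced by two transitions joined by a new place. They are labelled $(\lambda(t),\mathrm{start})$ and $(\lambda(t),\mathrm{finish})$, the first consuming $\pre t$ and the second producing $\post t$.
\end{enumerate}
\end{defi}

We write $\To$ for a possibly empty sequence of silent moves. The notation $q_1\mv{(\ell)}q_2$ means that $q_1\mv{\ell}q_2$, or that $\ell=\tau$ and $q_1=q_2$. The weak, delay, $\eta$ and branching \emph{modes} of \cite{GW96} are denoted by $\mw,\md,\me,\mb$, and we formulate them in the style of \cite{Bas96}.

\begin{defi}[bisimilarity]
\label{de:bisim}
Let $y$ be a mode. A symmetric relation $\mathcal R$ between the states of two systems is a \emph{$y$-bisimulation} if, whenever $p\Rel q$ and $p\mv\ell p'$, there is an \emph{answer}
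\[
q\To q_1\mv{(\ell)}q_2\To q'\qquad\text{with } p'\Rel q'
\]
which satisfies the \emph{side conditions} of the mode: $p\Rel q_1$ if $y\in\{\me,\mb\}$, and $q_2=q'$ if $y\in\{\md,\mb\}$. For $\sHH$ this is required in each direction, all moves of the answer having the direction of the challenge.

The relation \emph{preserves divergence} if, whenever $p\Rel q$ and $p=p_0\mv\tau p_1\mv\tau\cdots$ is an infinite forward run, there is a non-empty forward silent run from $q$ to some $q'$ such that $p_i\Rel q'$ for some $i$.

We write $\approx^{x,y}$ for the largest $y$-bisimulation on the $x$-systems, and $N\approx^{x,y}N'$ if it relates the initial states. For open nets with a correspondence we put
\[
Z\approx^{x,y}_kW\qquad\text{iff}\qquad U_k[Z]\approx^{x,y}U_k[W].
\]
The \emph{$(x,y)$-bisimilarity of open nets} is $\approx_1^{x,y}$.
\end{defi}

All statements below hold both for arbitrary and for divergence-preserving bisimulations, and we do not record this choice in the notation. For $y=\mb$ the divergence condition is one of the equivalent forms studied in \cite{GLT09}. If $\Lambda_\tau=\emptyset$, all modes give \emph{strong} bisimilarity. The choice of the infinite set of names is immaterial, since histories are finite and bisimulations can be transported along injective renamings.

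For $\sF$, $\sS$ and $\sSP$, the moves of a history depend only on its marking, apart from the choice of unused names. So these bisimilarities can equally be computed on markings, with names erased. Also, any extension of a history factors into silent moves, at most one pomset move, and silent moves: first add the new silent events which are above no new visible event, and postpone the remaining ones which are below none. Hence our restriction on the silent events in a move does not affect weak pomset or weak step bisimilarity. In particular, $\approx_1^{\sF,\mw}$ and $\approx_1^{\sS,\mw}$ are the equivalences of \cite{BCEHK}. Our treatment of silent events in steps and in ST-states is that of \cite{GGS13}.

Call the pair $(x,y)$ \emph{exceptional} if $x\in\{\sF,\sSP,\sST,\sH\}$ and $y\in\{\me,\mb\}$. We can now state the main result.

\begin{thm}[congruences for open nets]
\label{th:main}
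Let $Z_3=Z_1+_{f_1,f_2}Z_2$ and $W_3=Z_1+_{f_1,g_2}W_2$ be as in Lemma~\ref{le:context}.
\begin{enumerate}[\em(1)]
\item If $x\ne\sWH$ and $(x,y)$ is not exceptional, then $Z_2\approx_1^{x,y}W_2$ implies $Z_3\approx_1^{x,y}W_3$. Moreover, all the relations $\approx_k^{x,y}$ coincide.
\item If $x\neq\sWH$, then $Z_2\approx_\omega^{x,y}W_2$ implies $Z_3\approx_\omega^{x,y}W_3$. For finite $Z_1$, the same implication holds for $\bigcap_{k<\omega}\approx_k^{x,y}$.
\item Suppose that $\Lambda$ has a silent label and two visible labels. If $(x,y)$ is exceptional or $x=\sWH$, then the implication in \emph{(1)} fails, already for finite nets.
\end{enumerate}
\end{thm}

The strong column of the table follows from the weak one by taking $\Lambda_\tau=\emptyset$, since the counterexample for $\sWH$ has no silent transitions. Theorem~\ref{th:rules} will show that the congruences in (2) are the coarsest possible.

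\subsection{Proofs of the Positive Results}

Parts (1) and (2) are consequences of one statement about contexts.

\begin{prop}[substitution in contexts]
\label{pr:subst}
Let $x\neq\sWH$ and $Z\approx_k^{x,y}W$. If $C$ has degree at most $k$, or $(x,y)$ is not exceptional, then $C[Z]\approx^{x,y}C[W]$.
\end{prop}

Taking $C=U_j$ shows that ${\approx_k^{x,y}}\subseteq{\approx_j^{x,y}}$ for $j\le k$, with equality when $(x,y)$ is not exceptional. Taking the context of Lemma~\ref{le:context} gives the remaining claims of Theorem~\ref{th:main}(1) and (2). The rest of this subsection proves Proposition~\ref{pr:subst}. We write $\approx$ for $\approx^{x,y}$.

\subsubsection{Early and Late Moves.}

We begin with three lemmas which hold in arbitrary transition systems. For $\sHH$, the arrows in each statement have one common direction, and a label is understood to come with its direction. The first lemma adapts a known property of bisimulations with silent moves \cite{DMV90,GW96}.

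\begin{lem}[mutual reachability]
\label{le:mutual}
If $p\To p'\approx q$ and $q\To q'\approx p$, then $p\approx q$.
\end{lem}

\begin{proof}
For $\sHH$, the hypothesis also holds in the opposite direction. In fact $q'$ can silently return to $q$, and $p\approx q'$ answers in that direction by reaching a state bisimilar to $q$. The same applies with $p$ and $q$ exchanged.

Now add $(p,q)$ and $(q,p)$ to $\approx$. A move or a divergence of $p$ is answered from $q$ by first going silently, in the appropriate direction, to a state bisimilar to $p$, and then answering as that state does. This only lengthens the initial silent part of the answer, so the side conditions are kept. The other case is symmetric, and thus the enlarged relation is a bisimulation.
\end{proof}

\begin{defi}[early and late labels]
A visible label $\ell$ is \emph{late} if $p\mv\ell\mv\tau p'$ implies $p\mv\tau\mv\ell p'$. It is \emph{early} if $p\mv\tau\mv\ell p'$ implies $p\mv\ell\mv\tau p'$, and every state has at most one $\ell$-move. These properties are required in both of the systems being compared.
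\end{defi}

An early move can be answered without any silent activity, whatever the mode.

\begin{lem}[answering an early move]
\label{le:early}
Let $\ell$ be early, $p\approx q$ and $p\mv\ell p'$. Then $q$ has a unique $\ell$-move $q\mv\ell q'$, and $p'\approx q'$.
\end{lem}

\begin{proof}
Take an answer to $p\mv\ell p'$ and bring $\ell$ to the front. This gives $q\mv\ell q'\To q''\approx p'$. Do the same with an answer to $q\mv\ell q'$. Since $p'$ is the only $\ell$-successor of $p$, this gives $p'\To p''\approx q'$. We conclude by Lemma~\ref{le:mutual}.
\end{proof}

The next lemma allows a sequence of moves to be answered as an uninterrupted block. It is the only point at which the exceptional pairs need a separate hypothesis.

\begin{lem}[answering a word]
\label{le:word}
Let $p\approx q$ and $p\mv\sigma p'$, where $\sigma=b_1\cdots b_m\,c_1\cdots c_n$, the $b_i$ are late and the $c_j$ are early. Assume one of the following:
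\begin{enumerate}[\em(a)]
\item $y\in\{\mw,\md\}$;
\item $m\le1$;
\item $x=\sHH$ and the converse of every $b_i$ is early.
\end{enumerate}
Then $q\To q_1\mv\sigma q_2\To q'$ with $p'\approx q'$, and the side conditions of $y$ hold.
\end{lem}

\begin{proof}
Let $\bar p$ be the state reached from $p$ after $b_1\cdots b_m$. Answer these moves one at a time, and use lateness to push all silent moves to the front. We obtain
\[
q\To q_1\mv{b_1\cdots b_m}\bar q\qquad\text{with }\bar p\approx\bar q,
\]
where $q_1=\bar q=q$ if $m=0$. By Lemma~\ref{le:early}, $\bar q\mv{c_1\cdots c_n}q'$ with $p'\approx q'$. Taking $q_2=q'$ settles case (a) and the case $m=0$.

In case (c), apply Lemma~\ref{le:early} to the converses of $b_m,\dots,b_1$, starting from $\bar p\approx\bar q$. By uniqueness these moves lead back to $p$ and $q_1$. Hence $p\approx q_1$, which is the missing side condition.

If $m=1$, keep instead the answer $q\To q_1\mv{b_1}\tilde q\To\bar q$ given by Definition~\ref{de:bisim}, which satisfies the side conditions. Obtain $q'$ from $\bar q$ as before, and bring the early moves $c_1\cdots c_n$ in front of the silent run $\tilde q\To\bar q$. That run is empty if $y\in\{\md,\mb\}$.
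\end{proof}

\subsubsection{The Candidate Relation.}

Until Section~\ref{se:split} we assume $x\ne\sSP$. For $x=\sST$, a frame also declares some of its visible events active. It fits a state $p$ only if the active boundary events of $p$ are exactly the entries of the active events of the frame. The active events of $p\cdot\gamma$ are those of $\gamma$ and the active inner events of $p$. Thus a token in $Z$ is produced by an active event in $p$ iff it is so in $p\cdot\gamma$.

States $p$ of $U_k[Z]$ and $q$ of $U_k[W]$ \emph{agree} if they have the same visible events with the same labels. For $\sST$ we also require the same active events, and for $\sH$ and $\sHH$ we require $\vis(p)=\vis(q)$. Agreement is preserved by a silent move on either side, and by equally labelled moves on both sides.

Let $\mathcal R$ be the symmetric closure of the set of pairs of states
\[
(p\cdot\gamma,\ q\cdot\gamma)\qquad\text{where $p\approx q$, the states $p,q$ agree, and $\gamma$ fits both.}
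\]
It relates the initial states of $C[Z]$ and $C[W]$. The silent moves of $p\cdot\gamma$ which add or remove an inner event are exactly the silent moves of $p$, with $\gamma$ unchanged. So these moves are answered as in $\approx$. For all other moves we shall prove the following.
\begin{quote}
$(\dagger)$ Let $(p\cdot\gamma,q\cdot\gamma)$ be as above. Any other move of $p\cdot\gamma$ has the form $p\cdot\gamma\mv\ell p'\cdot\gamma'$, and there are $q\To q_1$ and $q_2\To q'$ such that
\[
q_1\cdot\gamma\mv\ell q_2\cdot\gamma',
\]
the states $p',q_2$ agree, $p'\approx q'$, and the side conditions of $y$ hold for $p,q_1,q_2,q'$.
\end{quote}
By symmetry, $(\dagger)$ makes $\mathcal R$ a bisimulation.

It also shows that $\mathcal R$ preserves divergence if $\approx$ does. Consider an infinite silent run from $p\cdot\gamma$. If it adds only inner events, it is a run of $p$, and we use the divergence condition for $p\approx q$. Otherwise answer it move by move, up to and including its first context event. By $(\dagger)$ the answer contains a move, as required.

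\subsubsection{Steps and Pomsets.}

Let $x\in\{\sS,\sP\}$, and let the move add a set $D$ to $p\cdot\gamma$. Either the move is visible, or $D$ is a single silent context event. Write its target as $p'\cdot\gamma'$ with $p\sqsubseteq p'$ and $\gamma\sqsubseteq\gamma'$, and let $D^\circ=p'\setminus p$. If $D^\circ$ is empty, take $q_1=q_2=q'=q$. Then $(\dagger)$ follows from Lemma~\ref{le:glue}.

Otherwise we claim that adding $D^\circ$ is a visible $x$-move. A silent event $z\in D^\circ$ is an inner event of $D$, so some path within $D$ leads from a visible event to $z$. The last node on this path has a representative in $D^\circ$ below $z$. Dually, $z$ is below a visible event of $D^\circ$. Moreover, if $D$ is an antichain then so is $D^\circ$, since a path between events of $D^\circ$ gives a path between events of $D$, or a cycle. This proves the claim.

Take an answer $q\To q_1\to q_2\To q'$ to this move. Its middle move adds a set with visible part $\vis(D^\circ)$. By Lemma~\ref{le:glue}, $q_2\cdot\gamma'$ extends $q_1\cdot\gamma$ by a set $\tilde D$ with the same nodes as $D$, ordered in the same way. Any other event of $\tilde D$ is a silent inner event. It lies between two visible events of $q_2\setminus q_1$, and hence between two nodes of $\tilde D$.

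If $D$ is a single silent event, it follows that $\tilde D=D$. Otherwise every silent node lies between visible nodes in $D$, and hence in $\tilde D$. Therefore adding $\tilde D$ is a pomset move with label $\vis(D)$, and it is a step if adding $D$ is. This proves $(\dagger)$.

\subsubsection{Firings, ST-States and Histories.}
\label{se:sequential}

Let $x\in\{\sF,\sST,\sH,\sHH\}$. We first classify the moves of boundary events in $U_k[Z]$ and $U_k[W]$. For $\sST$, adding a visible event means starting it.
\begin{enumerate}[$\bullet$]
\item \emph{Adding an exit is late.} An exit produces no token, so a subsequent silent event does not depend on it.
\item \emph{Adding an entry is early.} An entry consumes no token, and its label determines the move.
\item \emph{Finishing an event is early.} Silent moves do not change the active events, finishing only makes tokens available, and the label determines the move.
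\item \emph{Removing an entry is late.} An entry has no causes, so its removal makes no silent event maximal.
\item \emph{Removing an exit is early.} An exit is always maximal, and the label determines the move.
\end{enumerate}
None of these exchanges alters the causes of an event, so labels are unchanged. Note that for $\sHH$ the converse of each late label in the list is early.

Consider a move $p\cdot\gamma\mv\ell p'\cdot\gamma'$ as in $(\dagger)$. It corresponds to a word $p\mv\sigma p'$, as follows.
\begin{enumerate}[(i)]
\item If it adds, finishes or removes a visible inner event, then $\sigma$ is the move of $p$ which does the same.
\item If it adds a context event $e$, then $\sigma$ adds the exits of $e$ and then its entries. For $\sST$ the exits are finished before the entries are added, and if $e$ is silent the entries are finished at the end.
\item If it finishes a context event, then $\sigma$ finishes its entries.
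\item If it removes a context event $e$, then $\sigma$ removes the entries of $e$ and then its exits. This is possible because $e$ is maximal.
\end{enumerate}
We obtain $q\To q_1\mv\sigma q_2\To q'$, with $p'\approx q'$ and the side conditions. In case (i) this is Definition~\ref{de:bisim}. In the other cases $\sigma$ consists of late labels followed by early ones, and Lemma~\ref{le:word} applies. Its hypothesis (c) holds for $\sHH$. For the other observations either (a) holds, or $C$ has degree at most $k$, in which case $e$ has at most one exit and (b) holds.

The states $p'$ and $q_2$ agree, and $\gamma'$ fits both. It remains to check that $q_1\cdot\gamma\mv\ell q_2\cdot\gamma'$. In case (i) the event is inner also in $W$, since its label is in $\Lambda$, and it can be added, finished or removed in $q_1\cdot\gamma$ just as in $q_1$. Case (iii) is immediate.

In case (ii) the exits are added before the entries, so they consume tokens which are available in $q_1$. The tokens which $e$ needs in $C$ are available because the frame is the same. By agreement the name $e$ is unused. So $e$ can be added to $q_1\cdot\gamma$. In case (iv) the entries are removed first, so their tokens are unconsumed in $q_1$. The tokens produced by $e$ in $C$ are unconsumed in $\gamma$. So $e$ is maximal in $q_1\cdot\gamma$.

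Finally, for $\sH$ and $\sHH$ the label $\ell$ lists visible causes. These are the same on both sides by Lemma~\ref{le:glue}, applied to $p',q_2$ for a forward move and to $p,q_1$ for a backward move. This proves $(\dagger)$.

\subsubsection{Split Bisimilarity.}
\label{se:split}

We reduce this case to firings, working on markings. A marking of $U_k[Z^\spl]$ is a marking of $U_k[Z]^\spl$ in which the places inside the split boundary transitions are empty. A firing of a boundary transition in the former net is a start followed by a finish in the latter. The start of $-_w$ is late. The start of $+_s$ and the finish of any boundary transition are early, since no silent transition touches the intermediate places.

By Lemma~\ref{le:word}(b), the restriction of firing bisimilarity to such markings is therefore a bisimulation between $U_k[Z^\spl]$ and $U_k[W^\spl]$. So $Z\approx_k^{\sSP,y}W$ implies $Z^\spl\approx_k^{\sF,y}W^\spl$. The context $C^\spl$ has the same degree as $C$, and $C[Z]^\spl=C^\spl[Z^\spl]$. The firing case now gives $C[Z]\approx^{\sSP,y}C[W]$. This completes the proof of Proposition~\ref{pr:subst}.\qed

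\subsection{The Exceptional Cases}

A span of embeddings $L\xleftarrow{l}K\xrightarrow{r}R$ is \emph{matched} if $r\circ l^{-1}$ restricts to a correspondence between $L$ and $R$. The embeddings $l,r$ are then consistent with it. If $n:K\to D$ is composable with $l$ and $r$, we write $D+L$ and $D+R$ for the two pushouts.

We first show that composition can recover the power of $U_k$, using a single visible label which need not be fresh.

\begin{lem}[testing for $\approx_k$]
\label{le:test}
Let $x\in\{\sF,\sSP,\sST,\sH\}$, let $a\in\Lambda$ be visible, and let $L\leftarrow K\to R$ be matched. For each $1\le k\le\omega$ there is an embedding $n:K\to D_k$, composable with $l$ and $r$, such that
\[
D_k+L\approx_1^{x,y}D_k+R\qquad\text{implies}\qquad L\approx_k^{x,y}R .
\]
If $K$ and $k$ are finite, so is $D_k$.
\end{lem}

\begin{proof}
Every output port is the image of an output open place of $K$. For each multiset $w$ of output ports with $2\le|w|\le k$, add to $K$ an unmarked output open place $o_w$ and a transition $c_w$ labelled $a$, with pre-set $l^{-1}(w)$ and post-set $o_w$. The open places of $K$ stay open. This defines $D_k$, and the inclusion $n$ is an embedding. It is composable with $l$ and $r$: we have $\inp n=\emptyset$, both map $\out n$ to output open places, and the open places of $K$ include those required by $l$ and $r$.

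The open places of $D_k+L$ are those of $L$ and the $o_w$. So $U_1[D_k+L]$ differs from $U_k[L]$ only in that $-_w$, for $|w|\geq2$, is relabelled $a$ and leaves a token on $o_w$, which $-_{o_w}$ may remove. Identify the states of $U_k[L]$ with the states of $U_1[D_k+L]$ in which no $-_{o_w}$ has occurred, and likewise for $R$.

For such a state $p$, let $\nu_w(p)$ count the started occurrences of $c_w$ and $\mu_w(p)$ the finished ones. For $\sF$ and $\sH$ both count all occurrences. No silent transition touches $o_w$. Hence $\mu_w(p)$ is the greatest number of times that $-_{o_w}$ can be fired or started from $p$ without any other visible move. Similarly, $\nu_w(p)$ is the greatest such number when finishing moves are allowed too. It follows that bisimilar states have the same $\mu_w$ and $\nu_w$.

Consequently an answer adds, starts or finishes an occurrence of $c_w$ exactly when the challenge does. It remains an answer when the labels $-_w$ are restored. So bisimilarity, restricted to these states, is a bisimulation between $U_k[L]$ and $U_k[R]$.
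\end{proof}

The next example separates all levels of the hierarchy. We write $u\tr{a}v$ for a transition with pre-set $u$, label $a$ and post-set $v$.

\begin{prop}[no bound suffices]
\label{pr:strict}
Suppose that $\Lambda$ has a silent label $\tau$ and a visible label $a$. For every finite $k\ge1$ there is a matched span $L\leftarrow K\to R$ of finite nets such that, for all exceptional $(x,y)$,
\[
L\approx_k^{x,y}R\qquad\text{and}\qquad L\not\approx_{k+1}^{x,y}R .
\]
\end{prop}

\begin{proof}
Both nets have places $s_0,s_1,s$ and initial marking $s_0$. Their only open place is $s$, which is output open. The net $K$ consists of $s$, open in both directions. The transitions are
\[
\begin{array}{llll}
L: & s_0\tr\tau s_1\oplus(k+1)s, \quad & s_1\tr\tau 0, \quad & s_1\oplus(k+1)s\tr a0;\\[2pt]
R: & s_0\tr\tau s_1\oplus ks, & s_1\tr\tau s, & s_1\oplus ks\tr a0.
\end{array}
\]
In $U_j[L]$ and $U_j[R]$ all visible transitions have empty post-sets. Hence no event has a visible cause, and $\sH$ gives the same bisimilarity as $\sF$. So do $\sST$ and $\sSP$, because being active has no effect on other events. In detail, a firing bisimulation is extended by pairing states with the same active events (for $\sSP$, the same multiset of active labels), and conversely a start can be read as a firing. It therefore suffices to treat $\sF$, on markings. Neither net can diverge.

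Let $u=s_1\oplus(k+1)s$ in $L$ and $v=s_1\oplus ks$ in $R$. Call the reachable markings other than $s_0,u,v$ \emph{spent}. From a spent marking only spent markings are reachable, and $a$ is never enabled. The \emph{value} of a spent marking is its number of tokens on $s$ in $L$, and its total number of tokens in $R$.

Relate $s_0$ to $s_0$, $u$ to $v$, and spent markings of equal value. We check that this is a branching bisimulation for $U_k$. The only move of $s_0$ leads to $u$, respectively $v$. The moves of $u$ and $v$ match one for one: $a$ leads to value $0$, the silent move to value $k+1$, and $-_{js}$ with $1\le j\le k$ to value $k+1-j$. A silent move of a spent marking preserves its value and is answered by staying idle. A move $-_{js}$ of a spent marking is answered by first firing the silent transition of $s_1$, if $s_1$ is marked. This keeps the value and makes it equal to the number of tokens on $s$. Then $-_{js}$ can be fired. Thus $L\approx_k^{\sF,\mb}R$, and hence also $L\approx_k^{\sF,\me}R$.

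Now suppose that an $\eta$-bisimulation for $U_{k+1}$ relates the initial markings. Since $u$ enables $a$, the move from $s_0$ to $u$ must be answered by reaching $s_0$ or $v$ in $R$. Next $u$ performs $-_{(k+1)s}$. The answer must perform this move from the marking $(k+1)s$, which must then be related to $u$. But that marking is spent and can never perform $a$, a contradiction. A fortiori there is no branching bisimulation.
\end{proof}

For $k=1$, Lemma~\ref{le:test} gives $D_2+L\not\approx_1^{x,y}D_2+R$ although $L\approx_1^{x,y}R$. This proves Theorem~\ref{th:main}(3) for the exceptional pairs. Note also that any finitely many finite contexts have degree at most some finite $k$. By Proposition~\ref{pr:subst}, none of them separates the two nets constructed for that $k$, whereas $D_{k+1}$ does.

The example uses a place which is only output open and from which the net itself consumes. For firings, such a place is necessary.

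\begin{prop}[when single tokens suffice]
\label{pr:safe}
Suppose that every output port either denotes, in both $Z$ and $W$, the same place as one fixed input port, or denotes in both nets a place from which no transition consumes. Then $Z\approx_1^{\sF,y}W$ implies $Z\approx_\omega^{\sF,y}W$.
\end{prop}

\begin{proof}
Let $\approx$ be bisimilarity on the markings of $U_1[Z]$ and $U_1[W]$. We claim that $u\approx v$ implies $u\oplus s\approx v\oplus s$ for every output port $s$. For a port of the first kind this is Lemma~\ref{le:early}. For a port of the second kind, the pairs $(u\oplus js,v\oplus js)$ with $u\approx v$ and $j\ge0$ form a bisimulation. In fact, a move of $u\oplus js$ either is a move of $u$, and is answered from $v$, or removes one of the $j$ spare tokens, and is copied.

Now let $u\approx v$ and $w\le u$ be a multiset of output ports. Answering the removal of $w$ token by token, and using lateness, gives $v\To v_1$ with $w\le v_1$ and $u\ominus w\approx v_1\ominus w$. By the claim, $u\approx v_1$. So $\approx$ is also a bisimulation for $U_\omega$.
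\end{proof}

\subsection{Weak History-Preserving Bisimilarity}

This equivalence fails to be a congruence for a different reason. The isomorphism between two histories may permute boundary events which a context can tell apart. Let $U^\sharp$ be $U_\omega$ with each transition replaced by countably many copies, all with distinct labels outside $\Lambda$.

\begin{prop}[weak history-preserving bisimilarity]
\label{pr:whp}
Let $y$ be any mode.
\begin{enumerate}[\em(1)]
\item If $\Lambda$ has two visible labels $a,b$, then $\approx_1^{\sWH,y}$ is not a congruence, even for finite nets without silent transitions.
\item $C[Z]\approx^{\sWH,y}C[W]$ holds for all contexts $C$, with arbitrary labels, if and only if it holds for $C=U^\sharp$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We adapt the familiar way of separating $\sWH$ from $\sH$ by two concurrent events with the same label (cf.\ \cite{GG01}). The net $Z$ has initial marking $s_1\oplus s_2\oplus s_3\oplus s_4$ and a single open place $s$, which is input open. Its transitions are
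\[
\begin{array}{lll}
a_1: s\oplus s_1\oplus s_4\tr a s_5, \quad & a_2: s\oplus s_2\oplus s_3\tr a0, \quad & b_1: s_5\tr b0,\\[2pt]
a_3: s\oplus s_2\tr a s_6, & a_4: s\oplus s_1\oplus s_3\tr a0, & b_3: s_6\oplus s_4\tr b0.
\end{array}
\]
The net $W$ has only the first row. The non-empty sets of inner events which can occur fall into five classes, where only the first set of each class occurs in $W$:
\[
\begin{array}{lll}
X: a_1,\ a_3; \quad & Y: a_2,\ a_4; & XB: a_1b_1,\ a_3b_3;\\[2pt]
\multicolumn{2}{l}{XY: a_1a_2,\ a_1a_3,\ a_3a_4; \quad} & XYB: a_1a_2b_1,\ a_1a_3b_1,\ a_3a_4b_3.
\end{array}
\]
In either net, and from every member of a class, the possible moves between classes are
\[
\emptyset\mv aX,\quad \emptyset\mv aY,\quad X\mv aXY,\quad Y\mv aXY,\quad XB\mv aXYB,\quad X\mv bXB,\quad XY\mv bXYB,
\]
where each $a$ needs a token on $s$. A history is a disjoint union of chains $+_s$, ${+_s}<a$ and ${+_s}<a<b$. Its isomorphism class and the number of tokens on $s$ are determined by its class and its number of entries. Relating histories for which these two data and the set of names coincide shows that $Z\approx_1^{\sWH,y}W$.

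Let $Z_0$ be the place $s$, open in both directions. Let $Z_1$ add to it two transitions with empty pre-set and post-set $s$, labelled $a$ and $b$. In the composition with $Z$, fire the new $b$-transition and then $a_3$. The composition with $W$ must answer with the new $b$-transition and then $a_1$, since after $a_2$ it could not produce the chain $b<a<b$. Next fire the new $a$-transition and then $a_1$. The answers are forced to be the new $a$-transition and $a_2$. Finally $b_1$ produces the two chains $b<a$ and $a<a<b$. The other side can only add an isolated $b$ or produce the chains $b<a<b$ and $a<a$. So the compositions are not bisimilar.

(2) Since $U^\sharp$ is a context, one implication is trivial. For the other, repeat the proof of Proposition~\ref{pr:subst} for $x=\sH$ and $k=\omega$, with two changes. A frame also records which copy each exit and entry uses, and no copy is used twice. States agree if they have the same visible events with the same labels, and isomorphic visible posets. Adding an exit is still late and adding an entry is still early.

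The equality of causal orders was used only in the last paragraph of Section~\ref{se:sequential}, to compare the labels of the glued moves. Now an isomorphism from $\vis(p')$ to $\vis(q_2)$ fixes all boundary events, because their labels are distinct. After renaming the visible inner events along it, Lemma~\ref{le:glue} shows that $\vis(p'\cdot\gamma')$ and $\vis(q_2\cdot\gamma')$ are isomorphic, which is what the labels require.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Reconfigurations of Open Nets}
\label{se:rules}

In \cite[Section~6]{BCEHK} a span of embeddings $L\xleftarrow{l}K\xrightarrow{r}R$ is used as a double-pushout rule. A \emph{transformation} by this rule replaces $D+L$ with $D+R$, for an embedding $n:K\to D$ composable with $l$ and $r$. It is shown there that a matched rule with bisimilar sides preserves weak firing or step bisimilarity. By Proposition~\ref{pr:strict} and Lemma~\ref{le:test}, the analogous statement is false for the exceptional pairs. The following theorem gives the exact condition.

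\begin{thm}[behaviour-preserving rules]
\label{th:rules}
Let $x\ne\sWH$, suppose that $\Lambda$ has a visible label, and let $L\leftarrow K\to R$ be a matched rule.
\begin{enumerate}[\em(1)]
\item Every transformation satisfies $D+L\approx_1^{x,y}D+R$, for the induced correspondence, if and only if $L\approx_\omega^{x,y}R$.
\item If the rule is finite, then every transformation of a finite net has this property if and only if $L\approx_k^{x,y}R$ for all finite $k$.
\end{enumerate}
When $(x,y)$ is not exceptional, both conditions are equivalent to $L\approx_1^{x,y}R$.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{th:main}(2), since every $\approx_k^{x,y}$ is contained in $\approx_1^{x,y}$. For necessity in the exceptional cases, apply Lemma~\ref{le:test} with $k=\omega$ for (1) and with each finite $k$ for (2). In the other cases take $D=K$ and $n$ the identity. This gives $L\approx_1^{x,y}R$, and all $\approx_k^{x,y}$ coincide by Theorem~\ref{th:main}(1).
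\end{proof}

Thus, on pairs of nets which are the two sides of a matched rule, $\approx_\omega^{x,y}$ is the coarsest congruence contained in $(x,y)$-bisimilarity. When only finite nets are composed, this role is played by $\bigcap_{k<\omega}\approx_k^{x,y}$.

\section{Conclusions and Related Work}
\label{se:conclusion}

We have determined which of the bisimilarities in Definitions~\ref{de:lts} and~\ref{de:bisim} are congruences for the composition of open nets, and we have described what contexts can distinguish in each of the remaining cases. The four equivalences of \cite{BCEHK} belong to a much larger family of congruences, which includes branching hereditary history-preserving bisimilarity with preservation of divergence. Membership of this family is not monotone in discriminating power: weak firing bisimilarity belongs to it, while branching firing and branching history-preserving bisimilarity do not.

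The closest work is \cite{BCEHK}, from which we take the model, the composition and the rules. The idea of postponing removals of tokens and anticipating their insertion occurs there in the proof for weak firing bisimilarity. Commutation properties of this kind also underlie Selinger's axioms for asynchrony \cite{Sel97}. Lemmas~\ref{le:early} and~\ref{le:word} add the control over intermediate states which the finer modes require.

Cutting and gluing processes along an interface is a well-established technique. It appears in Kindler's semantics of net components \cite{Kin97}, in the amalgamation theorem for open nets \cite{BCEH05}, and recently in the work of Fettke and Reisig \cite{FR26}. These results concern runs rather than bisimulations, and Lemma~\ref{le:glue} is a variant of the same idea.

Composition by merging places was studied by Vogler \cite{Vog92}. Universal contexts are due to Nielsen, Priese and Sassone \cite{NPS95}, who characterised congruences arising from traces, step traces, and weak firing and step bisimulations. Priese and Wimmel \cite{PW98} treated pomset languages in the same way. Our $U_1$ is such a context. Proposition~\ref{pr:strict} shows that in the exceptional cases no finite context is universal, even for an interface with one place.

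Baldan, Bonchi, Gadducci and Monreale \cite{BBGM15} showed that the interleaving and concurrent versions of an asynchronous weak equivalence coincide, with Petri nets as a case study. Congruence results for other operations on nets include those for nets with boundaries \cite{BMMS13} and those for structure-preserving bisimilarity under process-algebraic operators \cite{Gla15,Gor23}. We know of no earlier result on the branching or history-preserving bisimilarities of open nets under pushout composition.

The use of backward moves in Lemma~\ref{le:word}(c) is close in spirit to the theorem of De Nicola, Montanari and Vaandrager \cite{DMV90} that weak back-and-forth bisimilarity is branching bisimilarity. Our definition of $\sHH$ with silent moves keeps the two directions separate, like the directional bisimilarity of Vall\'ee and Lanese \cite{VL26}. We have not considered their mixed variant, in which an answer may use silent moves of both directions.

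\end{document}
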